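\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}

\title{Multiparty interleaved products mix in quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group whose non-trivial irreducible representations all have dimension at least $d\ge2$. Let $X$ be a uniform $k\times t$ matrix over $G$, with interleaved product $\pi(X)=\prod_{j=1}^{t}X_{1j}X_{2j}\cdots X_{kj}$. Let $\phi=\phi_1\cdots\phi_k$, where $\phi_i:G^{k\times t}\to[0,1]$ does not depend on row $i$. We prove that if $t\ge k\ge2$ then for every $g\in G$
\begin{equation}\label{eq:short}
\bigl|\E[\phi(X)\mid\pi(X)=g]-\E\,\phi(X)\bigr|\le5\,d^{-c_kt},
\end{equation}
where $c_k>0$ depends only on $k$. Earlier work needed $t$ exponential in $k$, even for $SL(2,q)$. For $t>\binom k2$ we give an explicit bound whose case $k=2$ is the theorem of Derksen and Viola. We also prove the bound $|G|\,d^{-ct/2^k}$ with an absolute constant $c>0$.
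\end{abstract}

A finite group is \emph{quasirandom}, in the sense of Gowers \cite{Gow08}, when it has no non-trivial representation of small dimension. In such a group the product of three independent elements, each drawn from a dense set, hits every element with nearly the same probability \cite{Gow08,BNP08}.

Miles and Viola \cite{MV13} asked what happens when the factors are dependent. In their problem $k$ parties are given a $k\times t$ matrix over $G$, and party $i$ sees everything except row $i$, which is on its forehead. The inputs consistent with a transcript form a \emph{cylinder intersection}, that is, a set whose indicator is a product $\phi$ as in the abstract. The question is whether $\pi$ is pointwise close to uniform on every dense cylinder intersection. This amounts to bounding
\[
\Lambda(\phi):=\E[\phi(X)\mid\pi(X)=g]-\E\,\phi(X),
\]
because if $Y$ is uniform over a set with indicator $\phi$ and density $\alpha$ then $\P[\pi(Y)=g]-1/|G|=\Lambda(\phi)/(\alpha|G|)$.

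For two parties, Gowers and Viola \cite{GV19} and Shalev \cite{Sha16} treated simple groups, and Derksen and Viola \cite{DV23} proved for every $G$ that
\[
|\Lambda(\phi_1\phi_2)|\le d^{-(t-1)}\sqrt{\E\phi_1^2}\sqrt{\E\phi_2^2}.
\]
Their bound does not involve $|G|$, and it is useful as soon as $t=2$. The results for more parties need much longer products. For $G=SL(2,q)$ and some constant $C$, the paper \cite{GV19} obtains error $|G|^{-t/C^{2^k}}$ when $t\ge C^{2^k}$, and asks for the smallest $t$ at which the problem becomes hard. Derksen, Lee and Viola \cite{DLV24} improve this to $|G|^{-t/C^k}$ when $t\ge C^k$. They explain how to cover other groups, with constants that depend on how quasirandom the group is. For a related number-on-forehead lower bound, about products of unitary matrices, see \cite{WWY26}.

Inequality \eqref{eq:short} lowers the required length from $C^k$ to $k$, for all quasirandom groups and with no dependence on $|G|$. We complement it with two bounds for longer products. The first extends the inequality of \cite{DV23} to every $k\ge2$. For any integer $r\ge1$ and any $t\ge1+r\binom k2$,
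\begin{equation}\label{eq:explicit}
|\Lambda(\phi)|\le C_k\Bigl(\lambda_k^{\,r}\prod_{i=1}^k\E\phi_i^2\Bigr)^{1/(2^k-2)},
\qquad
\lambda_k:=1-\Bigl(1-\frac1{d^2}\Bigr)^{k-1}\Bigl(1-\frac1d\Bigr)^{k-2},
\end{equation}
where $C_2=1$ and $C_k=5$ for $k\ge3$. Taking $k=2$ and $r=t-1$ gives exactly their inequality. The second bound replaces the loss $C^k$ in the exponent of \cite{DLV24} by $O(2^k)$. There is an absolute constant $c>0$ such that for all $k\ge2$ and $t\ge1$,
\begin{equation}\label{eq:long}
|\Lambda(\phi)|\le|G|\,d^{-ct/2^k}.
\end{equation}
If $G$ is a non-abelian simple group and $d$ is the least dimension of a non-trivial irreducible representation, the factor $|G|$ can be replaced by $d^{O(1)}$, after decreasing $c$.

Here is what these bounds give. We have $\lambda_k\le2k/d$, so for $d\ge4k^2$ and $t>\binom k2$ Inequality \eqref{eq:explicit} allows $c_k=1/(k^22^{k+1})$ in \eqref{eq:short}. A deterministic protocol with $b$ bits of communication accepts a disjoint union of at most $2^b$ cylinder intersections \cite{BNS92}. Hence for $t\ge k$, a bounded-error randomized protocol that distinguishes two given values of $\pi$ needs $c_kt\log_2d-O(1)$ bits. For $SL(2,q)$ and fixed $k$ this is a constant fraction of the input length. For $SL(2,q)$ with $q\ge4$, and for all non-abelian simple groups, we get $\Omega(t\log d/2^k)$ bits once $t/2^k$ exceeds a constant. When $|G|\le d^{O(1)}$ this is the limit of the usual box-norm method, since every $\pm1$-valued function on $G^{k\times t}$ has box norm at least $|G|^{-t/2^k}$.

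For two parties there is little left to gain in terms of $d$ (cf.~\cite{MV13}). Take $G=A_n$ with $n\ge6$ even, so that $d=n-1$. Require all entries in the first $t-1$ columns to fix the point $1$, and require $X_{1t}^{-1}(1)\le n/2<X_{2t}(1)$. Each row then ranges over a set of density $n^{1-t}/2$, and the product is never the identity. So for fixed $t$ the bound of \cite{DV23} is attained up to a factor $2+o(1)$.

We do not know whether mixing holds in the range $2\le t<k$; it fails for $t=1$. For $k\le t\le\binom k2$ our constant is only $c_k=2^{-2^{O(k^2)}}$. We also leave open whether the factor $|G|$ in \eqref{eq:long} can be removed for every group, as well as the conjecture in \cite{GV19} about super-logarithmically many parties.

\paragraph{Tools.}

Expectations are uniform unless we say otherwise. We will often fix some, but not all, of the entries of $X$. These entries are uniform whether or not we condition on $\pi(X)=g$, and their values can be absorbed by translating neighboring free entries. So to bound $\Lambda$ it is enough to bound it for the product of the free entries and then average. In particular, extra columns can be discarded. This also applies to \eqref{eq:explicit}, by H\"older's inequality and $k\le2^k-2$.

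Let $K\ge1$ and $Q=2^K$. The box norm of a real function $F(x_1,\ldots,x_K)$ is defined by
\[
\|F\|_\square^Q=\E_{x^0,x^1}\prod_{\omega\in\{0,1\}^K}F(x^\omega),\qquad x^\omega=(x_1^{\omega_1},\ldots,x_K^{\omega_K}).
\]
For a function of a matrix, the arguments are the rows. The Gowers--Cauchy--Schwarz inequality (see Appendix B of \cite{GT10}) and the AM--GM inequality give
\begin{equation}\label{eq:gcs}
\Bigl|\E\prod_\omega F_\omega(x^\omega)\Bigr|\le\prod_\omega\|F_\omega\|_\square\le\E_\omega\|F_\omega\|_\square^Q.
\end{equation}
Suppose that $F,\psi_1,\ldots,\psi_K$ are functions of $x$ and of an independent parameter $y$, and that $\psi_i$ takes values in $[-1,1]$ and does not depend on $x_i$. Then
\begin{equation}\label{eq:box}
|\E_{x,y}F\psi_1\cdots\psi_K|^Q\le\E_y\|F(\cdot,y)\|_\square^Q\cdot\prod_{i\le K}\E\psi_i^2.
\end{equation}
Indeed, for each $y$ apply \eqref{eq:gcs} with $F$ at $\omega=0$, with $\psi_i$ at the $i$-th unit vector, and with $1$ elsewhere. Use $\|\psi_i\|_\square^Q\le\E_x\psi_i^Q\le\E_x\psi_i^2$, and average over $y$ by H\"older, noting that $K+1\le Q$.

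Our last tool says that a random two-sided translate of $a$ behaves almost like a fresh variable. For $a,z,z'\in G^{K\times r}$ write $zaz'$ for the entrywise product. For every real function $H$ on $G^{K\times r}\times G^{K\times r}$,
\begin{equation}\label{eq:hide}
\E_{z,z'}\|a\mapsto H(a,zaz')\|_\square^Q\le\E\prod_\omega H(a^\omega,b^\omega).
\end{equation}
On the right, the positions $(i,j)$ are sampled independently, and each is \emph{glued} with probability $1/d^2$. The pairs $(a^0_{ij},b^0_{ij})$ and $(a^1_{ij},b^1_{ij})$ are uniform in $G^2$. They are equal if the position is glued, and independent otherwise.

This is a tensorized form of the case $t=2$ of \cite{DV23}. To prove it, consider first one position. On the left-hand side the two pairs satisfy
\[
(a^1,za^1z')=(h,zhz^{-1})\cdot(a^0,za^0z'),\qquad h=a^1(a^0)^{-1},
\]
and $(a^0,za^0z')$ is uniform and independent of $(h,z)$. The distribution of $(h,zhz^{-1})$ is invariant under conjugation in $G^2$. So convolution with it, which we call $T$, acts on the isotypic component of an irreducible representation $\rho\otimes\sigma$ as a scalar. The scalar is $\E_h\chi_\rho(h)\chi_\sigma(h)/(d_\rho d_\sigma)$, which equals $1/d_\rho^2$ if $\sigma=\bar\rho$ and $0$ otherwise. The corresponding operator $T'$ on the right-hand side has eigenvalue $1$ on constants and $1/d^2$ on their orthogonal complement. Hence $\langle\psi,T^{\otimes r}\psi\rangle\le\langle\psi,T'^{\otimes r}\psi\rangle$ for every $\psi$. Now expand the left-hand side of \eqref{eq:hide} and fix all pairs outside row $i$. What remains has the form $\langle\psi,T^{\otimes r}\psi\rangle$, where $\psi$ is a product of $Q/2$ values of $H$. We can therefore replace $T$ by $T'$ one row at a time, which proves \eqref{eq:hide}.

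\paragraph{Proof of the bound for short products.}

Let $\delta_k$ be the maximum of $|\Lambda(\phi_1\cdots\phi_k)|$ when $t=k$, over all $g$ and all $\phi_i$, which in this proof may take values in $[-1,1]$. We show by induction that $\delta_k\le4d^{-\epsilon_k}$ for some $\epsilon_k\in(0,1]$ depending only on $k$. The base case is $\delta_1=0$. This gives \eqref{eq:short} for $k\le t\le\binom k2$. For larger $t$ we use \eqref{eq:explicit}, proved below, with the largest admissible $r$. Then $r\ge t/k^2$, and $\lambda_k\le\min(2k/d,\,1-4^{-k})\le d^{-\Omega_k(1)}$.

Let $t=k\ge2$ and $K=k-1$. A \emph{transversal} $p$ is a choice of one position $p_i$ in each row $i\le K$. For a function $\psi$ of the first $K$ rows, let $B_p(\psi)$ be the $Q$-th power of its box norm as a function of the entries at $p_1,\ldots,p_K$, averaged over the other entries. The key estimate is that if $|\psi|\le1$ then for \emph{every} transversal $p$
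\begin{equation}\label{eq:control}
|\Lambda(\phi_1\cdots\phi_K\psi)|\le2\bigl(B_p(\psi)+K/d^2\bigr)^{1/Q}.
\end{equation}

Let us first deduce the bound on $\delta_k$. We simplify $\phi_k$ step by step until it can be absorbed into the other factors. Each step passes to a dual function, as in \cite{CFZ15,PP24}. Combining control by several norms is in the spirit of \cite{TZ16}.

Let $\U$ be an upward-closed family of subsets of $[K]\times[t]$. A \emph{$\U$-product} is a product of $[-1,1]$-valued functions of the first $K$ rows, each of which ignores all entries in some member of $\U$. Let $\Delta(\U)$ be the supremum of $\frac12|\Lambda(\phi_1\cdots\phi_Kf)|$ over $g,\phi_1,\ldots,\phi_K$ and $\U$-products $f$. For the family of all sets, $\Delta=\delta_k/2$. Let $\U_0$ be the family of sets that contain a whole row. Then $\Delta(\U_0)\le\delta_{k-1}/2$: absorb each factor of $f$ into some $\phi_i$, and fix the last row and the last column.

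Suppose that $\U\supsetneq\U_0$, and let $S$ be a smallest set in $\U\setminus\U_0$. It is minimal in $\U$, so $\U'=\U\setminus\{S\}$ is upward closed. Also, some transversal $p$ avoids $S$. We show that
\begin{equation}\label{eq:remove}
\Delta(\U)^{2Q}\le\Delta(\U')+K/d^2.
\end{equation}
Let $x$ denote the entries of the first $K$ rows outside $S$. Every $\U$-product can be written as $ff_0$, where $f$ is a $\U'$-product and $f_0$ is a function of $x$ with $|f_0|\le1$. Put
\[
\Psi(x)=\tfrac12\bigl(\E[\phi_1\cdots\phi_Kf\mid x,\ \pi=g]-\E[\phi_1\cdots\phi_Kf\mid x]\bigr).
\]
Then $|\Psi|\le1$, and $\frac12\Lambda(\phi_1\cdots\phi_KfF)=\E\,\Psi F$ for every function $F$ of $x$. By Cauchy--Schwarz, and by \eqref{eq:control} with $\psi=f\Psi$,
\[
(\E\,\Psi f_0)^{2Q}\le(\E\,\Psi^2)^Q\le B_p(f\Psi)+K/d^2.
\]
Expand $B_p(f\Psi)$, and fix the entries in $S$ and the second copies of the entries at $p$. The factor for $\omega=0$ becomes $\Psi$ times a $\U'$-product. Every other factor ignores some $S\cup\{p_i\}$, which belongs to $\U'$. So $B_p(f\Psi)$ is an average of quantities $\E\,\Psi F$ in which $F$ is a $\U'$-product depending only on $x$. Each is at most $\Delta(\U')$, because $fF$ is a $\U'$-product. This proves \eqref{eq:remove}.

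If $\Delta(\U')\le2d^{-\epsilon}$ with $\epsilon\le1$, then \eqref{eq:remove} gives $\Delta(\U)\le2d^{-\epsilon/(2Q)}$. At most $2^{k^2}$ steps lead from the family of all sets to $\U_0$. So we can take $\epsilon_k=\epsilon_{k-1}2^{-k2^{k^2}}$.

It remains to prove \eqref{eq:control}. By \eqref{eq:box} we have $|\E\,\phi_1\cdots\phi_K\psi|^Q\le B_p(\psi)$, so only the conditional expectation is at issue. Translating the last entry, we may assume $g=1$. The condition $\pi(X)=1$ is invariant under cyclic rotation of the factors. So we place the $k^2$ entries on a cycle, label each with its row, and mark the positions $p_1,\ldots,p_K$. The labels run periodically through $1,\ldots,k$.

We now shorten the cycle $K$ times. Suppose it has $m\ge1$ marks and length $k(m+1)$, as it does initially with $m=K$. There are more than $(k-1)m$ unmarked positions, so some mark is followed by $k$ unmarked positions. Let $i$ be its label and $u_i$ its entry. Let $M_i$ be the product of the next $k-1$ entries, and $v_i$ the entry after those, which again has label $i$. Replace these $k+1$ positions by a single unmarked position with label $i$ and entry
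\[
w_i=u_iM_iv_i.
\]
The labels remain periodic, and the product around the cycle is $1$ if and only if it was $1$ before. Each label $i\le K$ is treated once, so $v_i$ is an original entry of row $i$. At the end $k$ positions remain. Let $M_0$ be their product, from any starting point.

Replacing $v_i$ by $w_i$ is a bijective change of variables at each step. Let $s$ denote the entries of the first $K$ rows other than the $u_i$ and $v_i$. Each of $M_0,\ldots,M_K$ is a product of some entries of $w$ and $s$ and of exactly one entry of row $k$, a different one each time. So we can also replace row $k$ by $M=(M_0,\ldots,M_K)$. Thus $u,w,s,M$ are independent and uniform, and conditioning on $\pi(X)=1$ only sets $M_0=1$.

In these variables row $k$ is a function of $w,s,M$. Row $i\le K$ consists of entries of $s$, of $u_i$, and of $v_i$, where $v_i^{-1}=w_i^{-1}u_iM_i$. Hence, once $w,s,M$ are fixed, $\phi_i$ does not depend on $u_i$. Write $\psi=H_s(u,v^{-1})$. By \eqref{eq:box}, and then \eqref{eq:hide} with $r=1$,
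\begin{align*}
|\E[\phi_1\cdots\phi_K\psi\mid\pi=1]|^Q
&\le\E_{s,w,M}\bigl\|u\mapsto H_s\bigl(u,(w_i^{-1}u_iM_i)_{i\le K}\bigr)\bigr\|_\square^Q\\
&\le\E_s\E\prod_\omega H_s(a^\omega,b^\omega).
\end{align*}
Some position is glued with probability at most $K/d^2$. If none is, fix $b^0,b^1$ and apply \eqref{eq:gcs}. This bounds the expectation by $\E_{s,b}\|H_s(\cdot,b)\|_\square^Q=B_p(\psi)$, and \eqref{eq:control} follows.

\paragraph{Proof of the explicit bound.}

Again let $K=k-1$, and put $n=Kr$. For $a\in G^{K\times r}$ list the entries in column order as $a_{(1)},\ldots,a_{(n)}$. For $y\in G^{n+1}$ let
\[
W(a,y)=y_0a_{(1)}y_1a_{(2)}\cdots a_{(n)}y_n.
\]
Let $\psi=\psi_1\cdots\psi_K$, where $\psi_i(a,y)\in[0,1]$ does not depend on row $i$ of $a$. Define
\[
f(a,h)=\E_y[\psi(a,y)\mid W(a,y)=h]-\E_y\psi(a,y).
\]
The key estimate this time is
\begin{equation}\label{eq:extract}
\E f^2\le\Bigl(\lambda_k^{\,r}\prod_{i\le K}\E\psi_i^2\Bigr)^{1/(Q-1)}.
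\end{equation}

Given this, we prove \eqref{eq:explicit} by induction on $k$. The induction is modeled on Viola's proof that sums of small-bias generators fool polynomials \cite{Vio09}. Let $t'=1+r\binom K2$, so that $t\ge t'+n$. Let $x$ be the top-left $K\times t'$ submatrix of $X$, and let $y_l=X_{k,t'+l}$ for $0\le l\le n$. Let $a_{(l)}$ be the entry of column $t'+l$ in the row $i\le K$ with $i\equiv l\pmod K$. After fixing all other entries, the product is $\pi(x)W(a,y)$, and $\phi_k$ depends only on $x$ and $a$.

Let $f_x$ be the function $f$ obtained from $\psi_i=\phi_i(x,\cdot,\cdot)$. Then $\Lambda(\phi)=\E_{x,a}\phi_k(x,a)f_x(a,\pi(x)^{-1}g)$, and so
\begin{equation}\label{eq:cs}
\Lambda(\phi)^2\le\E\phi_k^2\cdot\E_{a,h}\E_x\bigl[f_x(a,h)^2\mid\pi(x)=gh^{-1}\bigr].
\end{equation}
Put $\eta=(\lambda_k^{\,r}\prod_{i\le K}\E\phi_i^2)^{1/(Q-1)}$. Without the conditioning, the second factor in \eqref{eq:cs} is at most $\eta$, by \eqref{eq:extract} and H\"older over $x$ (note that $K\le Q-1$). If $k=2$ then $f_x$ does not depend on $x$, and we are done with $C_2=1$.

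For $k\ge3$ we bound the effect of the conditioning. The square $f_x(a,h)^2$ is a signed sum of four terms
\[
\E_{y,y'}\prod_{i\le K}\phi_i(x,a,y)\phi_i(x,a,y'),
\]
where each of $y,y'$ is either uniform or uniform subject to $W(a,\cdot)=h$. These distributions do not involve $x$. For fixed $a,h,y,y'$, the $i$-th factor ignores row $i$ of $x$ and is at most $\phi_i(x,a,y)$. By the induction hypothesis, conditioning on $\pi(x)$ changes the mean of the product by at most
\[
C_K\Bigl(\lambda_K^{\,r}\prod_{i\le K}\E_x\phi_i(x,a,y)^2\Bigr)^{1/(Q-2)}
\le C_K\Bigl(\lambda_k^{\,r}\prod_{i\le K}\E_x\phi_i(x,a,y)^2\Bigr)^{1/(Q-1)}.
\]
Since $h$ is uniform, $(a,y)$ is uniform in each of the four terms. So by H\"older this averages to at most $C_K\eta$. Altogether $\Lambda(\phi)^2\le(1+4C_K)\,\eta\,\E\phi_k^2$. This gives \eqref{eq:explicit}, because $1+4C_K\le25$, $\E\phi_k^2\le1$, and $2(Q-1)=2^k-2$.

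We turn to \eqref{eq:extract}. We have $|f|\le1$ and $\E_hf(a,h)=0$ for each $a$, and hence $\E f^2=\E_{a,y}f(a,W(a,y))\psi(a,y)$. By \eqref{eq:box} it suffices to show
\begin{equation}\label{eq:boxW}
\E_y\|a\mapsto f(a,W(a,y))\|_\square^Q\le\lambda_k^{\,r}\,\E f^2.
\end{equation}
For this we use the following inequality, valid for every $K\ge1$, every finite set $J$, and every $F:G^J\to[-1,1]$:
\begin{equation}\label{eq:uniform}
\|(u_1,\ldots,u_K)\mapsto F(u_1\cdots u_K)\|_\square^{2^K}\le\E_S\,\E(A_SF)^2.
\end{equation}
Here $u_i\in G^J$, the operator $A_S$ averages over the coordinates in $S$, and $S$ contains each element of $J$ independently with probability $\beta_K=(1-1/d)^{K-1}$.

To get \eqref{eq:boxW}, pick $z,z'\in G^{K\times r}$ uniformly, and set $y_0=z_{(1)}$, $y_n=z'_{(n)}$, and $y_l=z'_{(l)}z_{(l+1)}$ for $0<l<n$. Then $y$ is uniform and $W(a,y)=\pi(zaz')$. By \eqref{eq:hide}, the left-hand side of \eqref{eq:boxW} is at most $\E\prod_\omega f(a^\omega,\pi(b^\omega))$.

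Let $J$ be the set of columns with no glued position. Fix the set of glued positions, the matrices $a^0,a^1$, and the columns of $b^0,b^1$ outside $J$. The remaining parts $u_i^0,u_i^1\in G^J$ of the rows of $b^0,b^1$ are independent and uniform. The factor for $\omega$ has the form $F_\omega(u_1^{\omega_1}\cdots u_K^{\omega_K})$, because $\pi$ depends only on the products of the columns. Moreover $A_SF_\omega=0$ for $S\ne\emptyset$, because one uniform column makes $\pi$ uniform. By \eqref{eq:gcs} and \eqref{eq:uniform}, the conditional expectation is at most $(1-\beta_K)^{|J|}\,\E_\omega\E F_\omega^2$. Whichever positions are glued, $(a^\omega,b^\omega)$ is uniform, so $\E F_\omega^2$ averages to $\E f^2$. Finally,
\[
\E(1-\beta_K)^{|J|}=\bigl(1-\beta_K(1-1/d^2)^K\bigr)^r=\lambda_k^{\,r}.
\]

Last, we prove \eqref{eq:uniform}. It is an iterated, coordinatewise version of the convolution inequality of \cite{Gow08,BNP08}; compare \cite{BT14}. For $K=1$ it is an equality. For $K\ge2$, call the two copies of the last argument $v,v'$, and apply the case $K-1$ to the function $u\mapsto F(uv)F(uv')$. Averaging over $v,v'$ gives the upper bound
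\[
\E_S\,\E_{w,w'\in G^{J\setminus S}}\,\E_{h\in G^S}\bigl(\E_{u\in G^S}F_w(u)F_{w'}(uh)\bigr)^2,
\]
where $S$ has density $\beta_{K-1}$, and $F_w$ is $F$ with the coordinates outside $S$ set to $w$. Let $\rho$ range over the irreducible representations of $G^S$. Write $\widehat{F_w}(\rho)=\E_uF_w(u)\overline{\rho(u)}$, and write $|\cdot|_2$ for the Frobenius norm. If $\rho$ is non-trivial on $|\rho|$ coordinates then $d_\rho\ge d^{|\rho|}$. By Parseval, which also gives $d_\rho|\widehat{F_{w'}}(\rho)|_2^2\le1$, the expectation over $h$ is at most
\[
\sum_\rho d_\rho|\widehat{F_w}(\rho)|_2^2\,|\widehat{F_{w'}}(\rho)|_2^2
\le\sum_\rho d^{-|\rho|}\,d_\rho|\widehat{F_w}(\rho)|_2^2
=\E_{S'}\E(A_{S'}F_w)^2.
\]
Here $S'$ keeps each element of $S$ with probability $1-1/d$. Thus $S'$ has density $\beta_K$ in $J$, as required.

\paragraph{Proof of the bound for long products.}

As in \cite{GV19,DLV24}, the box norm leads to a random walk on $\Gamma=G^{\{0,1\}^k}$. For $I\subseteq[k]$, let $\Gamma_I\cong G^{\{0,1\}^I}$ be the subgroup of maps $\{0,1\}^k\to G$ that depend only on the coordinates in $I$. In a unitary representation $\rho$ of $\Gamma$, let $R_I$ be the orthogonal projection onto the vectors fixed by $\Gamma_I$, and let $P_i=R_{\{i\}}$. The key estimate is that for every $k$ and every non-trivial irreducible $\rho$, in operator norm,
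\begin{equation}\label{eq:gap}
\|P_1P_2\cdots P_k\|\le d^{-c}.
\end{equation}

Inequality \eqref{eq:long} follows quickly. We may assume $g=1$. Then $\Lambda(\phi)=\E\,\phi(X)F(\pi(X))$, where $F=\sum_{\sigma\ne1}d_\sigma\chi_\sigma$ and $\sigma$ ranges over the irreducible representations of $G$. The element $\xi=(\pi(X^\omega))_\omega$ of $\Gamma$ is a product of $t$ independent copies of $s_1\cdots s_k$, with the $s_i$ independent and uniform in $\Gamma_{\{i\}}$. So $\E\rho(\xi)=(P_1\cdots P_k)^t$. By \eqref{eq:box} with $k$ arguments,
\[
|\Lambda(\phi)|^{2^k}\le\E\prod_\omega F(\xi_\omega)=\sum_\rho d_\rho\tr\bigl((P_1\cdots P_k)^t\bigr)\le\sum_\rho d_\rho^2\,d^{-ct}\le|G|^{2^k}d^{-ct},
\]
where $\rho=\bigotimes_\omega\rho_\omega$ ranges over the irreducible representations with every $\rho_\omega$ non-trivial.

We prove \eqref{eq:gap} by combining angles between fixed subspaces, as used for property (T) in \cite{EJ10}, with the method of overlapping bisections for spectral gaps \cite{BCC02,KL18}. The \emph{support} of $\rho$ is the set of $\omega$ with $\rho_\omega\ne1$. Let $N$ be its size, and let $N_I$ be the number of distinct restrictions of its points to $I$, so that $N_\emptyset=1$. If $I\cup J=[k]$ then
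\begin{equation}\label{eq:angle}
\|R_IR_J\|\le d^{-N_{I\cap J}}.
\end{equation}
Indeed, slice the cube according to the coordinates in $I\cap J$. Both projections are tensor products over the slices, so it is enough to gain a factor $1/d$ from each slice that contains a point $\omega$ of the support. The subcube that agrees with $\omega$ on $I$ and the subcube that agrees with $\omega$ on $J$ meet only at $\omega$. It suffices to bound the product of the two projections that average over the diagonal copies of $G$ on these subcubes. They act on a space $U\otimes V\otimes U'$, where $V$ is the space of $\rho_\omega$, the first on $U\otimes V$ and the second on $V\otimes U'$. By decomposing, we may assume that $U$ and $U'$ are irreducible representations of $G$. By Schur's lemma the product is zero unless both are conjugate to $V$. In that case the two ranges consist of the vectors $\iota\otimes u'$ and $u\otimes\iota$, where $\iota=(\dim V)^{-1/2}\sum_le_l\otimes e_l$ in matching orthonormal bases. The inner product of these vectors is $\langle u',u\rangle/\dim V$. This proves \eqref{eq:angle}.

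Put $\gamma(\rho)=1-\|P_k\cdots P_1\|^2$. For a non-empty interval $I\subsetneq[k]$, a \emph{child} of $\rho$ on $I$ is a non-trivial irreducible constituent of the restriction of $\rho$ to $\Gamma_I$. It is an instance of the same problem with $|I|$ coordinates, and its support consists of restrictions of points in the support of $\rho$. Children exist, since the diagonal $G$ could act trivially only if every $\rho_\omega$ were scalar.

Let $v_0$ be a unit vector at which $P_k\cdots P_1$ attains its norm, and let $v_i=P_iv_{i-1}$. For an interval $B=(a,b]$ put $e_B=\|v_a\|^2-\|v_b\|^2\ge0$. These quantities add over adjacent intervals, and $e_{[k]}=\gamma(\rho)$. Suppose $0<a\le b<k$, and let $I=(0,b]$, $J=(a,k]$, $B=(a,b]$. Let $\sigma$ minimize $\gamma$ among the children on $I$ and on $J$. Then
\begin{equation}\label{eq:split}
\gamma(\rho)+e_B\ge(1-d^{-N_B})\,\gamma(\sigma).
\end{equation}
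To see this, decompose the space under $\Gamma_I$ and under $\Gamma_J$ to obtain
\[
\gamma(\rho)+e_B=e_I+e_J\ge\gamma(\sigma)\bigl(\|v_0-R_Iv_0\|^2+\|v_a-R_Jv_a\|^2\bigr).
\]
Since $R_Iv_0=R_Iv_a$, the last bracket equals $1+\|v_a\|^2-\|R_Iv_a\|^2-\|R_Jv_a\|^2$. This is at least $1-d^{-N_B}$, by \eqref{eq:angle} and the bound $\|R_I+R_J\|\le1+\|R_IR_J\|$ for orthogonal projections.

If $R_I=0$ for some non-empty proper interval $I$, then $\gamma(\rho)\ge\gamma(\sigma)$ for some child $\sigma$ on $I$, and we can pass to $\sigma$ at no cost. Otherwise we call $\rho$ \emph{reduced}. In a reduced $\rho$, every point of the support shares its restriction to such an $I$ with another point of the support, as otherwise $R_I=0$. So every child has support of size at most $N/2$.

Let $\gamma_n$ be the infimum of $\gamma(\rho)$ over all $k$ and all non-trivial irreducible $\rho$ with $N\le2^n$. If $k=1$ or $N=1$ then $P_1=0$ and $\gamma(\rho)=1$. For a reduced $\rho$ with $k\ge2$ we apply \eqref{eq:split} with $a=b=1$. This gives $\gamma_n\ge(1-1/d)\gamma_{n-1}$, and therefore $\gamma_n\ge(1-1/d)^n$. To remove the dependence on $n$, we show that for all integers $m\ge68$
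\begin{equation}\label{eq:scale}
\gamma_{4m^2}\ge(1-17/m)\,\gamma_{m^2}.
\end{equation}

Call an interval $B$ \emph{heavy} if $N_B\ge m$, and let $s=s(\rho)$ be the largest number of disjoint heavy intervals. An interval that is heavy for a child is heavy for $\rho$. Suppose that $\rho$ is reduced and $s\ge m$, and list disjoint heavy intervals $B_1,\ldots,B_s$ from left to right. At least $s/4$ indices $j$ satisfy $s/4+1\le j\le3s/4$, so one of them has $e_{B_j}\le4\gamma(\rho)/s$. Applying \eqref{eq:split} with $B=B_j$ yields a child $\sigma$ with
\[
\gamma(\rho)\ge(1-2^{-m}-4/s)\,\gamma(\sigma).
\]
By the maximality of $s$ we have $s(\sigma)\le\max(j,s-j+1)\le3s/4$.

Start with $N\le2^{4m^2}$ and repeat this step, passing to a reduced representation before each step, until $s<m$. Each step at least halves the support, so there are at most $4m^2$ steps. The values of $s$ decrease geometrically, so the terms $4/s$ add up to at most $16/m$. Hence the factors multiply to at least $1-4m^22^{-m}-16/m\ge1-17/m$. For the final representation, scan the coordinates from left to right, closing an interval as soon as it is heavy. This produces at most $m$ intervals. Each has $N_B<2m$, since one more coordinate at most doubles $N_B$. So its support has size at most $(2m)^m\le2^{m^2}$, which proves \eqref{eq:scale}.

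Applying \eqref{eq:scale} to $m,2m,4m,\ldots$ shows that every non-trivial irreducible $\rho$ satisfies
\[
\gamma(\rho)\ge(1-34/m)(1-1/d)^{m^2}\qquad\text{for all }m\ge68.
\]
With $m=68$ this is at least a positive absolute constant. For large $d$, the choice $m=\lceil d^{1/3}\rceil$ gives $1-\gamma(\rho)=O(d^{-1/3})$. Together these prove \eqref{eq:gap}.

\paragraph{Proof of the refinement for simple groups.}

This is the only place where we use the classification of finite simple groups. Let $G$ be a non-abelian simple group. We need three facts.

First, $\log|G|=O(d^2)$; see \cite{Gow08}. Second, for any $h\ne1$, every element of $G$ is a product of $O(\log|G|)$ conjugates of $h$ \cite{LS01}. Third, $G$ has a non-trivial perfect subgroup $H$ of order $d^{O(1)}$ whose non-trivial irreducible representations have dimension $d^{\Omega(1)}$. To see the third fact, recall that a group of Lie type of rank $\ell$ over $\mathbb F_q$ has order $q^{\Theta(\ell^2)}$ and $d=q^{\Theta(\ell)}$ \cite{LS74}. For groups of bounded rank or bounded order take $H=G$. For $A_n$ with $n$ large take $H=PSL(2,p)$, for a prime $n/2\le p<n$. A classical group of large rank contains a central quotient of $SL(2m,q)$ with $m=\Theta(\ell)$, inside a Levi subgroup, and we take $H$ to be the image of $SL(2,q^m)$.

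Let $\epsilon=d^{O(1)-\Omega(t/2^k)}$ be the bound \eqref{eq:long} for $H$, and put $\mu(g)=\E[\phi(X)\mid\pi(X)=g]$. We use the random self-reduction of \cite{Kil88}. Given $x\in H^{k\times t}$, replace its $l$-th entry in column order by $u_{l-1}x_{(l)}u_l^{-1}$, where $u_0=u$ and $u_{kt}=v^{-1}$ are fixed and the other $u_l$ are uniform in $G$. The result is uniform among the matrices with product $u\pi(x)v$. For fixed $u_l$, this substitution turns $\phi$ into a function of the same form on $H^{k\times t}$. Hence $|\mu(uhv)-\mu(uv)|\le2\epsilon$ for all $h\in H$ and $u,v\in G$. In other words, multiplying $g$ by a conjugate of $h$ changes $\mu(g)$ by at most $2\epsilon$. By the first two facts, any two values of $\mu$ differ by $O(d^2\epsilon)$. Since $\E\phi$ is the average of $\mu$, we obtain $|\Lambda(\phi)|\le d^{O(1)-\Omega(t/2^k)}$.

\end{document}
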